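\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Fat}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{On the integrability of signed graphs with fixed smallest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that for every $\lambda\geq1$ there is an integer $s$ such that $A+\lceil30\lambda^3\rceil I$ is $s$-integrable whenever $A$ is the adjacency matrix of a signed graph with smallest eigenvalue at least $-\lambda$, and that the order $\lambda^3$ is best possible. Nothing is assumed about the degrees. This extends the 1976 representation theorem of Cameron, Goethals, Seidel and Shult from $-2$ to every fixed smallest eigenvalue, with a norm that is optimal up to a constant factor.
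\end{abstract}

\textbf{Keywords:} $s$-integrability, lattice, signed graph, Hoffman graph, smallest eigenvalue, Kerdock set

\textbf{AMS classification:} 05C50, 05C22, 11H99

\section{Introduction}
(Notation is explained in Section \ref{prelim}.) Let $s$ be a positive integer. An integral symmetric matrix $M$ is \emph{$s$-integrable} if $sM$ is a sum of matrices $zz^T$ with $z$ an integral vector. Equivalently, the lattice with Gram matrix $M$, scaled by $\sqrt s$, lies in a standard lattice \cite{CS}. The work of Cameron et al.\ \cite{CGSS} from 1976 on root lattices gives the following.

\begin{theorem}\label{cgss}
If a signed graph $G$ has smallest eigenvalue at least $-2$, then $A(G)+2I$ is $2$-integrable.
\end{theorem}

The next case was treated by Koolen, Yang and Yang \cite{KYY} for graphs, and recently by Cao et al.\ \cite{CKLY2} for signed graphs:

\begin{theorem}\label{kyy}
If a connected signed graph $G$ has smallest eigenvalue at least $-3$ and sufficiently large minimal degree, then $A(G)+3I$ is $2$-integrable.
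\end{theorem}

Both proofs end with the classification of root lattices, so they do not reach much further. In \cite{KYY} it is conjectured that, for graphs, the degree condition in Theorem \ref{kyy} can be dropped if $2$ is replaced by a larger constant. Behind this lies a general question: what replaces Theorem \ref{cgss} when the smallest eigenvalue is at least $-\lambda$? Let $\tau(\lambda)$ be the least integer $t$ for which a single $s$ makes $A(G)+tI$ $s$-integrable for all signed graphs $G$ with smallest eigenvalue at least $-\lambda$. Thus $\tau(2)=2$, and the two theorems suggest that $\tau(\lambda)$ might be close to $\lambda$. The structure theory of Hoffman \cite{Hoff} and its successors \cite{CKLY1,KKY} can be used to show that $\tau(\lambda)$ is finite, with a bound that comes from Ramsey's theorem.

We determine the order of $\tau(\lambda)$, and it is cubic. For the upper bound, the eigenvalue condition is only needed on subgraphs of bounded order.

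\begin{theorem}\label{main}
\begin{enumerate}
\item For every real $\lambda\geq1$ there are integers $N$ and $\sigma$ with the following property. If all induced subgraphs of a signed graph $G$ on at most $N$ vertices have smallest eigenvalue at least $-\lambda$, then $A(G)+tI$ is $s$-integrable for all integers $t\geq30\lambda^3$ and $s\geq\sigma$.
\item Let $\lambda=16^j$ with $j\geq1$. For all positive integers $s$ and $t$ with $t<\lambda+\lambda^3/128$, there is a signed graph $G$ with smallest eigenvalue at least $-\lambda$ and maximal degree less than $\lambda^4$ such that $A(G)+tI$ is not $s$-integrable.
\end{enumerate}
In particular, $2^{-19}\lambda^3\leq\tau(\lambda)\leq\lceil30\lambda^3\rceil$ for all $\lambda\geq1$.
\end{theorem}

Hoffman \cite{Hoff} proved that a graph with very negative smallest eigenvalue contains a small subgraph with very negative smallest eigenvalue. For signed graphs we obtain the sharp order in this statement.

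\begin{corollary}\label{localglobal}
For every $\lambda\geq1$ there is an integer $N$ such that each signed graph with smallest eigenvalue less than $-30\lambda^3$ has an induced subgraph on at most $N$ vertices with smallest eigenvalue less than $-\lambda$. For $\lambda=16^j$ with $j\geq1$, this is false if $30$ is replaced by $1/128$.
\end{corollary}

The constants improve if $s$ may depend on the maximal degree.

\begin{theorem}\label{bounded}
Let $\lambda\geq2$ be real and let $k,t$ be positive integers. There is an integer $\sigma$ such that, for every signed graph $G$ with smallest eigenvalue at least $-\lambda$ and maximal degree at most $k$, the matrix $A(G)+tI$ is $s$-integrable for all $s\geq\sigma$ in each of the following cases:
\begin{enumerate}
\item $t>\lambda^3$;
\item $G$ is a graph and $t>\lambda^2$;
\item the largest eigenvalue of $G$ is at most $\lambda$ and $t>\lambda^2/4+1$.
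\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Large minimal degree does not help for large $\lambda$. Attaching a separate large clique to every vertex lowers the smallest eigenvalue of the examples in Theorem \ref{main} (ii) by at most $1$, and integrability passes to principal submatrices.
\item It was expected in \cite{KYY} that graphs and signed graphs behave alike. By Theorem \ref{main} (ii) and Theorem \ref{bounded} (ii), they differ here: at bounded degree, the exponent is $2$ for graphs and $3$ for signed graphs.
\item For infinitely many $\lambda$, the threshold in Theorem \ref{bounded} (iii) is sharp, and the one in (ii) is sharp up to a factor $4$ (Example \ref{ramanujan}). In (iii) the degrees are automatically at most $\lambda^2$.
\item Our values of $N$ and $\sigma$ are very large. We do not determine $\tau(3)$, and we do not know the correct exponent for graphs of unbounded degree.
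\end{enumerate}
\end{remark}

We next translate the result to lattices. Let $u_1,\dots,u_n$ be vectors of norm $\lambda$ with mutual inner products $0,\pm1$, such as pairwise non-antipodal minimal vectors of an integral lattice with minimal norm $\lambda=3$. Already in that case there are infinitely many irreducible unimodular lattices generated by such vectors \cite{GKLY}. Theorem \ref{main} says that the vectors $u_i\oplus\sqrt{t-\lambda}\,e_i$ always generate a $\sigma$-integrable lattice, whatever the dimension, and that $t$ must have order $\lambda^3$ for this.

Our starting point is that $A+\lambda^3I$ is the entrywise cube of $A+\lambda I$. (Entrywise products have been applied to the smallest eigenvalue for other purposes, see \cite{JMTZ}.) Large cliques are handled with Hoffman graphs \cite{WN} in Section \ref{prelim}, and cliques of intermediate size with a truncation of the spectrum in Section \ref{truncation}. Section \ref{kerdock} contains the examples, and Section \ref{proofs} the proofs of the upper bounds.

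\section{Definitions and preliminaries}\label{prelim}

\subsection{Signed graphs and matrices}
A \emph{signed graph} $G$ on a finite set $V$ is given by a symmetric matrix $A=A(G)$ with zero diagonal and entries $0,\pm1$. It is a \emph{graph} if no entry is $-1$. Throughout, $\lambda\geq1$ and $B=A+\lambda I$. The constants in $O(\cdot)$ depend on $\lambda$ only.

We write $M[Z]$ for the principal submatrix of a symmetric matrix $M$ on $Z$, and pad such matrices with zeros when needed. We write $\circ$ for the entrywise product, $J$ for the all-ones matrix, $\|\cdot\|$ for the Euclidean length and the operator norm, and $X\preceq Y$ if $Y-X$ is positive semidefinite. \emph{Switching} is conjugation by a diagonal $\pm1$-matrix. The \emph{degree} of $M$ is the largest number of non-zero entries in a row. We call $M$ \emph{diagonally dominant} if $M_{xx}\geq\sum_{y\neq x}|M_{xy}|$ for all $x$, and \emph{$N$-positive} if $M[Z]\succeq0$ whenever $|Z|\leq N$. The hypothesis of Theorem \ref{main} (i) is that $B$ is $N$-positive.

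\begin{lemma}\label{matrix}
\begin{enumerate}
\item If $0\preceq X\preceq Y$, then $X\circ X\preceq Y\circ Y$.
\item Let $0\preceq X\preceq\beta I-M$, where $M$ has non-negative entries after switching. Then every row of $X$ has squared length at most $2\beta^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply the Schur product theorem to $(Y-X)\circ(Y+X)$. In (ii), the Perron--Frobenius theorem gives $\|M\|\leq\beta$. Hence $\|X\|\leq2\beta$ and $(X^2)_{xx}\leq2\beta X_{xx}\leq2\beta^2$.
\end{proof}

\subsection{Width and integrability}
The following is a variant of the factor width of \cite{BCPT}.

\begin{definition}
A matrix has \emph{width at most $w$} if it equals $\sum_ju_ju_j^T$, where each real vector $u_j$ has at most $w$ non-zero entries and each index lies in the support of at most $w$ of the $u_j$.
\end{definition}

Width is subadditive, and it is unchanged by switching and by positive scaling. A positive semidefinite matrix with at most $w$ non-zero rows has width at most $w$. A sum of matrices of width at most $w$, in which each row is non-zero in at most $w'$ summands, has width at most $ww'$.

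\begin{lemma}\label{width}
\begin{enumerate}
\item A diagonally dominant matrix of degree at most $w$ has width at most $w+1$. If it is integral, then it is $1$-integrable.
\item If $M$ is $w$-positive and $F$ has width at most $w$, then $M\circ F$ has width at most $w^2$.
\item Given $w,t,\varepsilon>0$, there is an integer $\sigma$ such that the following holds. If $M$ is integral with diagonal entries at most $t$, and $M-\varepsilon I$ has width at most $w$, then $M$ is $s$-integrable for all $s\geq\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Subtract $|M_{xy}|(e_x\pm e_y)(e_x\pm e_y)^T$ for each pair $\{x,y\}$, with the sign of $M_{xy}$. A non-negative diagonal matrix remains.

(ii) Write $F=\sum u_ju_j^T$ as in the definition. Each $M\circ u_ju_j^T$ is positive semidefinite and vanishes outside the support of $u_j$.

(iii) Write $M-\varepsilon I=\sum u_ju_j^T$, and round the entries of $\sqrt s\,u_j$ to nearest integers to get $z_j$. The entries of $u_j$ are at most $\sqrt t$ in absolute value. So the absolute row sums of $\sum(su_ju_j^T-z_jz_j^T)$ are at most $w^2(\sqrt{st}+1)$, which is less than $s\varepsilon$ for large $s$. Then $sM-\sum z_jz_j^T$ is integral and diagonally dominant, and (i) applies.
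\end{proof}

\subsection{Associated Hoffman signed graphs}
A \emph{Hoffman signed graph} with slim graph $G$ is given by a set $\Fat$ of \emph{fat vertices} and a non-zero vector $c_f\in\{0,\pm1\}^V$ for each $f\in\Fat$. The support $Q_f$ of $c_f$ is the set of neighbors of $f$. For $\theta\in[0,1]^\Fat$ we put
\[
R=B-\sum_fc_fc_f^T,\qquad R^\theta=R+\sum_f\theta_fc_fc_f^T,\qquad S_f=(B-c_fc_f^T)[Q_f].
\]
Thus $R-\lambda I$ is the usual special matrix. Note that $S_f=(\lambda-1)I-M$, where $M$ is non-negative after switching by $c_f$. So Lemma \ref{matrix} (ii) applies to principal submatrices of $S_f$.

The next result is a form of the structure theory in \cite{CKLY1,Hoff,KKY}. We prove it, because we need a local hypothesis and the estimate (iii).

\begin{proposition}\label{structure}
There are integers $N_0$ and $\Delta$, depending only on $\lambda$, such that if $B$ is $N_0$-positive, then $G$ is the slim graph of a Hoffman signed graph with the following properties.
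\begin{enumerate}
\item Every vertex has at most $\lambda$ fat neighbors.
\item The degree of $R$ is at most $\Delta$, and $|Q_f\cap Q_{f'}|\leq\Delta$ for $f\neq f'$.
\item If $\theta_f=0$, $x\in Q_f$, $Z\subseteq Q_f$ and $|Z|\leq2\lambda^2+1$, then $\sum_{y\in Z}(R^\theta_{xy})^2\leq2\lambda^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $n$ be large in terms of $\lambda$, and let $N_0=\lceil(n+1)(\lambda n+1)\rceil$. In this proof, products and norms refer to the form $(u,v)=u^TBv$. Each inequality below involves at most $N_0$ vertices, so we may treat the form as positive semidefinite. A \emph{signed vertex} is a vector $\pm e_x$. A \emph{clique} is a set $K$ of signed vertices, on distinct vertices, with mutual products $1$. Its centroid $\overline K$ has norm $1+(\lambda-1)/|K|\leq\lambda$.

Let $h=\lceil8\lambda^2\rceil$. If $K_1,K_2$ are disjoint $h$-subsets of a clique, then $\overline K_1-\overline K_2$ has norm $2(\lambda-1)/h$. By the Cauchy--Schwarz inequality,
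\begin{equation}\label{halves}
|(u,\overline K_1-\overline K_2)|<1/2
\end{equation}
whenever $u$ is a signed vertex or the centroid of an $n$-clique.

Let $K$ be an $n$-clique and $x\in V$. By (\ref{halves}), at most one of the values $0,\pm1$ occurs $h$ or more times among the products of $e_x$ with the members of $K$. Hence $(e_x,\overline K)=c_K(x)+O(1/n)$ for a vector $c_K\in\{0,\pm1\}^V$. We extend $c_K$ linearly to signed vertices, so $c_K=1$ on $K$. If $K'$ is another $n$-clique, then (\ref{halves}) with $u=\overline K$ shows that $c_K$ is constant on $K'$ with at most $2h$ exceptions. So $(\overline K,\overline{K'})=\epsilon+O(1/n)$ with $\epsilon\in\{0,\pm1\}$. If $\epsilon\neq0$, then $\overline K-\epsilon\overline{K'}$ has norm $O(1/n)$, which forces $c_K=\epsilon c_{K'}$.

Introduce one fat vertex $f$ for each pair $\pm c_K$ that occurs. Choose one corresponding clique $K$, and put $c_f=c_K$ and $u_f=\overline K$. Then
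\[
(e_x,u_f)=c_f(x)+O(1/n),\qquad(u_f,u_{f'})=\delta_{ff'}+O(1/n).
\]

(i) If $x$ had $\lfloor\lambda\rfloor+1$ fat neighbors, then $e_x-\sum c_f(x)u_f$, summed over these, would have negative norm.

By (i), the vectors $e_x-\sum_fc_f(x)u_f$ have products $R_{xy}+O(1/n)$. Therefore
\begin{equation}\label{almost}
g^TRg\geq-O(1/n)\Big(\sum_x|g_x|\Big)^2
\end{equation}
for every vector $g$ with at most $n+1$ non-zero entries.

(ii) Suppose that $R_{xy}\neq0$ for very many $y\neq x$. After switching, $R_{xy}\geq1$ for all of them. By Ramsey's theorem, they contain an $n$-set $Y$ on which $A$ and $R$ have constant off-diagonal entries, say $\alpha$ and $\rho$. If $\rho\leq0$, then $g=e_x/\lambda-\frac1n\sum_{y\in Y}e_y$ satisfies $g^TRg\leq-1/\lambda+\lambda/n$, contrary to (\ref{almost}). So $\rho\geq1$.

A positive semidefinite matrix with diagonal entries at most $\lambda$ and off-diagonal entries at most $-1$ has order at most $\lambda+1$. Applied to $(B-R)[Y]$, this gives $\alpha=\rho=1$. So $Y$ is a clique, and some $c_f$ is constant and non-zero on $Y$. Now the positive semidefinite matrix $(B-R-c_fc_f^T)[Y]$ has off-diagonal entries $-1$, a contradiction. Thus the degree of $R$ is at most a constant $\Delta_1$.

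The set $Q_f\cap Q_{f'}$ contains a set $Y$ of at least $|Q_f\cap Q_{f'}|/(2\Delta_1+2)$ vertices on which $R$ is diagonal and $c_f(y)c_{f'}(y)$ is constant. After switching by $c_f$, the positive semidefinite matrix $(B-R-c_fc_f^T-c_{f'}c_{f'}^T)[Y]$ has off-diagonal entries at most $-1$. So $|Y|\leq\lambda+1$.

(iii) Let $Z'=Z\cup\{x\}$. By (\ref{almost}), there is a positive $\gamma=O(1/n)$ with $0\preceq R^\theta[Z']+\gamma I\preceq S_f[Z']+\gamma I$. By Lemma \ref{matrix} (ii), the rows of $R^\theta[Z']$ have length at most $\sqrt2(\lambda-1+\gamma)+\gamma\leq\sqrt2\lambda$.
\end{proof}

From now on, $\Fat$ refers to this Hoffman signed graph. The off-diagonal entries of $R$ and $S_f$ are integers, so (iii) has the following consequence.

\begin{corollary}\label{rows}
Every row of $R[Q_f]$ or of $S_f$ has at most $2\lambda^2$ non-zero off-diagonal entries, and has squared length at most $2\lambda^2$.
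\end{corollary}

\subsection{A local Hoffman--Ostrowski theorem}
The idea of the following lemma is that of the Hoffman--Ostrowski theorem \cite[Theorem 2.14]{JKMT}.

\begin{lemma}\label{ostrowski}
Given $\lambda$, $n$ and $\delta>0$, there are integers $a'$ and $N'\geq N_0$ such that, if $B$ is $N'$-positive and $a\geq a'$, then $B-\sum_{|Q_f|>a}c_fc_f^T+\delta I$ is $n$-positive.
\end{lemma}
\begin{proof}
Let $g$ be a vector whose support $Z$ has at most $n$ elements. Let $\Fat'$ consist of the at most $\lambda n$ fat vertices $f$ with $|Q_f|>a$ and $Q_f\cap Z\neq\emptyset$. Put $k=\lceil\lambda^2n/\delta\rceil$.

For each $f\in\Fat'$ we choose $k$ vertices of $Q_f$, one at a time. Call a vertex \emph{old} if it is in $Z$ or has already been chosen. We require of a new vertex $y$ that, for every old $z$, we have $y\neq z$ and $R_{yz}=0$, and that $y,z$ have no common fat neighbor other than $f$. Each old vertex excludes at most $1+\Delta+\lambda\Delta$ vertices of $Q_f$, so this is possible for large $a$.

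A vertex chosen for $f$ has no other neighbor in $\Fat'$. Let $v_f$ be the average of $c_f(y)e_y$ over the vertices chosen for $f$. Then
\[
v_f^TBg=c_f^Tg,\qquad v_f^TBv_{f'}=\delta_{ff'}\Big(1+\frac{\lambda-1}{k}\Big).
\]
The vector $g'=g-\sum_{f\in\Fat'}(c_f^Tg)v_f$ has at most $n+\lambda nk$ non-zero entries. So, for large $N'$,
\[
0\leq g'^TBg'=g^TBg-\Big(1-\frac{\lambda-1}{k}\Big)\sum_{f\in\Fat'}(c_f^Tg)^2.
\]
As $\sum_f(c_f^Tg)^2\leq\lambda n\|g\|^2$, the lemma follows.
\end{proof}

\section{A truncation result}\label{truncation}
For $\mu\geq1$, let $\varphi(x)=\mu x/(\mu+x)$. For a positive semidefinite matrix $T$ and all vectors $h,g$, we have
\begin{equation}\label{variational}
h^T\varphi(T)h\leq(h-g)^TT(h-g)+\mu\|g\|^2,
\end{equation}
as one sees by diagonalizing $T$. In particular, $\varphi(T)\preceq T$ and $\varphi(T)\preceq\mu I$. We show that, entry by entry, $\varphi$ does little more than rescale the fat vertices. The error is uniform in the sizes of the sets $Q_f$.

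\begin{theorem}\label{resolvent}
Let $\Omega\subseteq V$, $\Fat'\subseteq\Fat$ and $0\leq\delta\leq1$, and suppose that $T=\big(R+\sum_{f\in\Fat'}c_fc_f^T\big)[\Omega]+\delta I$ is positive semidefinite. Then there is $\theta\in[0,1]^\Fat$ such that
\[
\varphi(T)_{xy}=R^\theta_{xy}+O(\mu^{-1/2})\quad\text{for all distinct }x,y\in\Omega.
\]
\end{theorem}
\begin{proof}
Let $C$ be the matrix whose columns are the vectors $c_f$, $f\in\Fat'$, restricted to $\Omega$, and put $K=CC^T$. Then $T-K=R[\Omega]+\delta I$ has norm $O(1)$, and
\[
\varphi(T)-\varphi(K)=\mu(\mu I+K)^{-1}\,(T-K)\,\mu(\mu I+T)^{-1}.
\]
Since $\xi^2/(\mu+\xi)^2\leq\xi/\mu$ for $\xi\geq0$, we have $\|e_y-\mu(\mu I+T)^{-1}e_y\|^2\leq T_{yy}/\mu$, and likewise for $K$. Hence
\[
\varphi(T)_{xy}=\varphi(K)_{xy}+R_{xy}+O(\mu^{-1/2}).
\]

Next, $\varphi(K)=C\Theta C^T$, where $\Theta=\mu(\mu I+C^TC)^{-1}$ has norm at most $1$. For $f\in\Fat'$, put $\ell_f=|Q_f\cap\Omega|$ and write $C^TCe_f=\ell_fe_f+o_f$. The entries of $o_f$ have absolute value at most $\Delta$, and their absolute values sum to at most $\lambda\ell_f$. From $(\mu+\ell_f)\Theta e_f=\mu e_f-\Theta o_f$ we get
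\[
\Big\|\Theta e_f-\frac{\mu}{\mu+\ell_f}e_f\Big\|\leq\frac{\sqrt{\lambda\Delta\ell_f}}{\mu+\ell_f}=O(\mu^{-1/2}).
\]
Each row of $C$ has at most $\lambda$ non-zero entries. So we may take $\theta_f=\mu/(\mu+\ell_f)$ for $f\in\Fat'$, and $\theta_f=0$ otherwise.
\end{proof}

\section{Signed graphs from Kerdock sets}\label{kerdock}
In this section we prove Theorem \ref{main} (ii). Large girth gives a small obstruction to integrability, and mutually unbiased bases amplify it.

\subsection{An obstruction to integrability}
If $sM=\sum zz^T$ with integral vectors $z$, then $\|z\|^2\leq s\|M\|$. So each $z$ has at most $s\|M\|$ non-zero entries. Hence, for an $s$-integrable matrix $M$ and $w\geq s\|M\|$,
\begin{equation}\label{dual}
\tr(MX)\geq0\quad\text{for every $w$-positive matrix }X.
\end{equation}
The following test matrices are familiar from work on integrality gaps, see \cite{CMM}.

\begin{lemma}\label{girth}
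Let $w\geq1$, $0<\rho<1$ and $\varepsilon>0$. For every signed graph $H$ of sufficiently large girth there is a $w$-positive matrix $X$ with diagonal entries $1+\varepsilon$ and with $X_{ab}=-\rho A(H)_{ab}$ for all edges $ab$.
\end{lemma}
\begin{proof}
Choose $r\geq1$ with $w\rho^r\leq\varepsilon$, and let the girth exceed $(w^2+2)r$. Give each edge $ab$ the weight $-\rho A(H)_{ab}$. For distinct $a,b$ at distance at most $r$, let $X_{ab}$ be the product of the weights on the unique shortest path. For larger distances, let $X_{ab}=0$.

Let $|Z|\leq w$. The set $Z$ and the shortest paths of length at most $r$ between its vertices form a forest. Let $X'$ be the matrix of products of weights along the paths in this forest, with $1$ on the diagonal and $0$ between components. It is the covariance matrix of a $\pm1$-valued Markov chain on the forest, so $X'\succeq0$. The entries of $X[Z]-\varepsilon I$ and $X'[Z]$ differ by at most $\rho^r$. Thus $X[Z]\succeq0$.
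\end{proof}

There are bipartite $d$-regular graphs of arbitrarily large girth \cite{ES}. By Marcus, Spielman and Srivastava \cite{MSS}, every bipartite $d$-regular graph with $d\geq3$ has a signing with spectral radius at most $2\sqrt{d-1}$.

\begin{example}\label{ramanujan}
Let $H$ be a $d$-regular signed graph on $v$ vertices. With $X$ as in Lemma \ref{girth}, $\tr((A(H)+tI)X)=v(t+t\varepsilon-d\rho)$. So, for given $s$ and $t<d$, the matrix $A(H)+tI$ is not $s$-integrable if the girth is large. For $\lambda=2\sqrt{d-1}$ we have $d=\lambda^2/4+1$, and we may take $H$ with spectral radius at most $\lambda$. If $d-1$ is a prime congruent to $1$ modulo $4$, we may instead take a non-bipartite Ramanujan graph of large girth \cite{LPS}, which is a graph with smallest eigenvalue at least $-\lambda$.
\end{example}

\subsection{Two families of unbiased bases}
Kerdock sets give mutually unbiased bases, see \cite{CCKS}. We use a Kerdock set over $\FF_{16}$ and apply a partial Fourier transform to half of the bases.

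\begin{lemma}\label{frames}
Let $\lambda=16^j$ with $j\geq1$, and $m=\lambda^2/32$. There are real $\lambda^2\times m\lambda^2$ matrices $U_0,U_1$ such that $U_iU_i^T=mI$, the matrices $\lambda U_i^TU_i$ have diagonal entries $\lambda$ and off-diagonal entries $0,\pm1$, and $\lambda U_0^TU_1$ has entries $0,\pm4$.
\end{lemma}
\begin{proof}
Put $q=16$ and $r=2j$, so $\lambda^2=q^r$. Let $\Tr:\FF_{q^{r-1}}\to\FF_q$ and $\chi:\FF_q\to\FF_2$ be the trace maps. On $E=\FF_{q^{r-1}}\times\FF_q$ consider, for $a\in\FF_{q^{r-1}}$, the alternating $\FF_q$-bilinear form
\[
\beta_a((x,u),(y,v))=\Tr(a^2xy)+\Tr(ax)\Tr(ay)+u\Tr(ay)+v\Tr(ax).
\]
For $a\neq b$, the form $\beta_a+\beta_b$ is non-degenerate. Indeed, let $(x,u)$ be in its radical. Varying $v$ gives $\Tr((a+b)x)=0$, and varying $y$ then gives $(a+b)x=\Tr(ax)+u\in\FF_q$. As $r-1$ is odd, $\Tr$ is the identity on $\FF_q$. So $x=0$ and $u=0$.

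Let $\beta$ be an alternating form on $\FF_q^n$ with radical of dimension $e$, and let $\psi$ be an $\FF_2$-valued quadratic form with polar form $\chi\beta$. Then
\begin{equation}\label{gauss}
\Big(\sum_z(-1)^{\psi(z)}\Big)^2=q^n\sum_{z\in\operatorname{rad}\beta}(-1)^{\psi(z)}\in\{0,q^{n+e}\}.
\end{equation}
Choose a quadratic form $\psi_a$ with polar form $\chi\beta_a$. The functions $q^{-r/2}(-1)^{\psi_a+\ell}$, with $\ell:E\to\FF_2$ additive, form an orthonormal basis $\mathcal B_a$ of $\mathbb R^E$. By (\ref{gauss}), vectors from different bases have inner product $\pm1/\lambda$.

Define an orthogonal map $\Psi$ by $(\Psi g)(x,u)=q^{-1/2}\sum_v(-1)^{\chi(uv)}g(x,v)$. For $a\neq b$, the inner product of a vector in $\mathcal B_a$ with one in $\Psi\mathcal B_b$ is
\[
q^{-r-1/2}\sum_{x,u,v}(-1)^{\psi_a(x,u)+\psi_b(x,v)+\chi(uv)+\ell(x,u,v)}
\]
with $\ell$ additive. The exponent has polar form $\chi\beta$, where $\beta$ is alternating on a space of odd dimension $r+1$ and restricts to $\beta_a+\beta_b$ on the hyperplane $u=v$. So its radical has dimension exactly $1$. By (\ref{gauss}), the inner product is $0$ or $\pm q^{(1-r)/2}=\pm4/\lambda$.

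Split the $q^{r-1}=2m$ values of $a$ into two halves. Take the bases $\mathcal B_a$ of the first half as the columns of $U_0$, and the bases $\Psi\mathcal B_b$ of the second half as the columns of $U_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)}]
Let $H$ be a bipartite $5$-regular signed graph on $v$ vertices. Let $U$ be block diagonal, with a block $U_0$ for each vertex of one color class and a block $U_1$ for each vertex of the other. By Lemma \ref{frames},
\begin{equation}\label{construction}
B=\lambda\,U^T\big((I+\tfrac14A(H))\otimes I\big)U
\end{equation}
equals $A+\lambda I$ for a signed graph $G(H)$ with maximal degree less than $6m\lambda^2<\lambda^4$.

Put $w=s(t+\lambda^4)$. Choose $H$ of large girth and with spectral radius at most $4$, so that $B\succeq0$. With $X$ as in Lemma \ref{girth}, the matrix $\widehat X=U^T(X\otimes I)U$ is $w$-positive, because any $w$ columns of $U$ lie in at most $w$ blocks. Since $UU^T=mI$,
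\[
\tr((A+tI)\widehat X)=vm\lambda^2\Big((t-\lambda)(1+\varepsilon)+\lambda m\big(1+\varepsilon-\tfrac54\rho\big)\Big).
\]
We have $t-\lambda<\lambda^3/128=\lambda m/4$. So the trace is negative if $\varepsilon$ and $1-\rho$ were chosen small enough. By (\ref{dual}), $A+tI$ is not $s$-integrable.
\end{proof}

\section{Proof of the main theorem}\label{proofs}
We begin with bounded degree, where the idea is easiest to see. Here ``bounded'' means bounded independently of $G$.

\begin{proof}[Proof of Theorem \ref{bounded}]
Choose a polynomial $p$ with $|p(x)^2-x|\leq\delta$ on $[0,\lambda+k]$, and put $H=p(B)^2$. The columns of $p(B)$ are supported in balls of radius $\deg p$, so $H$ has bounded width. By Lemma \ref{width} (ii), so do $B\circ H$ and $B\circ H\circ H$. The entries of $H-B$ are at most $\delta$ in absolute value. So, given $\varepsilon>0$, the matrices
\[
B\circ B-B\circ H+\varepsilon I\quad\text{and}\quad B\circ B\circ B-B\circ H\circ H+\varepsilon I
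\]
are diagonally dominant for small $\delta$, and they have degree at most $k+1$. Now $B\circ B\circ B=A+\lambda^3I$, and for a graph $B\circ B=A+\lambda^2I$. So (i) and (ii) follow from Lemma \ref{width}.

For (iii) we use integral polynomials close to Chebyshev polynomials, in the spirit of \cite{FS}. Put $\rho=\lambda/2\geq1$, and choose $y_0>\rho^2$ and $t'$ with $y_0+\rho^2/y_0<t'<t$. Define monic polynomials by $P_0=1$ and $P_i(y+\rho^2/y)=y^i+(\rho^2/y)^i$ for $i\geq1$. Choose $\alpha_{n-1},\dots,\alpha_0\in[0,1)$ successively so that $p=P_n+\sum_{i<n}\alpha_iP_i$ has integral coefficients. On $[-\lambda,\lambda]$ we have $p^2\leq b:=4(n+1)^2\rho^{2n}$. For $x\geq t'$ we have $p(x)\geq y_0^n$, and we fix $n$ with $y_0^n>b$.

The rows of $p(-A)$ are integral and have squared length at most $b$. So $bI-p(-A)$ is diagonally dominant of bounded degree, as are $kI\pm A$. The polynomial $t'-x$ is positive on the compact set given by $b-p(x)\geq0$ and $k\pm x\geq0$. Putinar's theorem \cite{Put} states that such a polynomial has the form
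\[
t'-x=\sigma_0+\sigma_1\cdot(b-p)+\sigma_2\cdot(k-x)+\sigma_3\cdot(k+x)
\]
with sums of squares $\sigma_i$, provided that $k^2-x^2$ has this form. That holds because $2k(k^2-x^2)=(k+x)^2(k-x)+(k-x)^2(k+x)$. Substituting $x=-A$, we see that $A+t'I$ has bounded width, and Lemma \ref{width} (iii) applies.
\end{proof}

In general the sets $Q_f$ occur in all sizes, and Lemma \ref{ostrowski} only removes those that are much larger than the remaining ones. We create such a gap by deleting vertices, and we average over many positions of the gap. The truncation $\varphi$ limits the harm done by the deleted vertices. From here on, ``bounded'' means bounded in terms of $\lambda$.

\begin{proposition}\label{key}
There are integers $L$ and $N_1$, depending only on $\lambda$, such that if $B$ is $N_1$-positive, then there is a matrix $F$ of bounded width with the following properties.
\begin{enumerate}
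\item If $|Q_f|\leq L$, then $J+4\lambda^2I-F[Q_f]\succeq0$.
\item If $|Q_f|>L$, then $4\lambda^2I-F[Q_f]$ has bounded width.
\item The absolute row sums of $R\circ(J-F)$ are at most $22\lambda^3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\mu$, then $L$, then $m$, each sufficiently large in terms of $\lambda$ and the earlier choices. Put $\delta=1/\mu$. We define integers $L=a_0<a_1<\dots<a_m$. Given $a_{i-1}$, put $d_i=\Delta+\lceil\lambda\rceil a_{i-1}$, and choose a polynomial $p_i$ with
\[
|p_i^2-\varphi|\leq\delta\quad\text{on }[0,(\lambda+1)(d_i+1)].
\]
Put $r_i=2\deg p_i+1$ and $n_i=(d_i+1)^{r_i}$. Take $a_i$ so large that Lemma \ref{ostrowski} applies with $n=n_i$ and $a=a_i$. Let $N_1$ be the largest of the $m$ resulting numbers $N'$.

Let $W_i$ be the set of vertices that lie in no $Q_f$ with $a_{i-1}<|Q_f|\leq a_i$. Each vertex lies outside $W_i$ for at most $\lambda$ values of $i$. The matrix
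\[
T_i=\Big(B-\sum_{|Q_f|>a_i}c_fc_f^T\Big)[W_i]+\delta I=\Big(R+\sum_{|Q_f|\leq a_{i-1}}c_fc_f^T\Big)[W_i]+\delta I
\]
is $n_i$-positive, and its entries are at most $\lambda+1$ in absolute value. Let $\Gamma_i$ be the graph on $W_i$ in which distinct $x,y$ are adjacent if $R_{xy}\neq0$ or if they lie in a common $Q_f$ with $|Q_f|\leq a_{i-1}$. It has maximal degree at most $d_i$, and it contains the off-diagonal support of $T_i$. Define
\[
H_i=p_i(T_i)^2,\qquad F_i=H_i\circ H_i,\qquad F=\frac1m\sum_{i=1}^mF_i.
\]
Then $H_i$ has width at most $n_i$, so $F$ has bounded width by Lemma \ref{width} (ii).

For $x\in W_i$, let $\Omega$ be the ball of radius $r_i$ around $x$ in $\Gamma_i$. Put $T=T_i[\Omega]$ and $H=p_i(T)^2$. As $|\Omega|\leq n_i$, we have $T\succeq0$. The rows of $H_i$ indexed by $x$ and its neighbors in $\Gamma_i$ equal those of $H$, because the walks involved stay in $\Omega$. Moreover,
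\begin{equation}\label{local}
\|H-\varphi(T)\|\leq\delta,\qquad0\preceq H\preceq\Big(B-\sum_{|Q_f|>a_i}c_fc_f^T\Big)[\Omega]+2\delta I.
\end{equation}
In particular, all entries of $H_i$ are at most $\lambda+2\delta$ in absolute value.

Fix $f$ and write $Q=Q_f$. If $|Q|\leq a_{i-1}$, then $Q\cap W_i$ is a clique of $\Gamma_i$. So $H_i$ agrees with $H$ on this set, for any choice of $x$ in it. As $H\preceq(\mu+1)I$, Lemma \ref{matrix} (i) gives
\begin{equation}\label{crude}
F_i[Q]\preceq(\mu+1)^2I\quad\text{if }|Q|\leq a_{i-1}.
\end{equation}

(i) Let $|Q|\leq L$. For all but at most $\lambda L$ values of $i$, we have $Q\subseteq W_i$. Then $H_i[Q]\preceq B[Q]+2\delta I$ by (\ref{local}), and so
\[
F_i[Q]\preceq J+((\lambda+2\delta)^2-1)I-\overline A\preceq J+3\lambda^2I.
\]
Here $\overline A$ is the $(0,1)$-matrix of the pairs of distinct non-adjacent vertices of $Q$, whose row sums are at most $2\lambda^2$ by Corollary \ref{rows}. For the other values of $i$ we use (\ref{crude}). Since $m\geq\lambda L(\mu+1)^2$, averaging gives (i).

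(ii) Let $|Q|>L$. We distinguish four cases for $i$.

If $a_{i-1}<|Q|\leq a_i$, then $F_i[Q]=0$.

If $|Q|>a_i$, take $x\in Q\cap W_i$ and $Z=Q\cap\Omega$. By (\ref{local}), we have $0\preceq H[Z]\preceq S_f[Z]+2\delta I$. By Lemma \ref{matrix} (ii), row $x$ of $F_i[Q]$ has sum at most $2\lambda^2$. So $3\lambda^2I-F_i[Q]$ is diagonally dominant, of degree at most $n_i$.

Next let $|Q|\leq a_{i-1}$, and suppose that $Z=Q\cap W_i$ has at least $|Q|/2$ elements. Let $P$ be the orthogonal projection of $\mathbb R^Z$ onto the restriction of $c_f$ to $Z$. From (\ref{local}) and from (\ref{variational}) with $g=Ph$, we obtain
\[
H_i[Z]\preceq E:=(I-P)S_f[Z](I-P)+\mu P+2\delta I.
\]
By Corollary \ref{rows}, $\|S_f\|=O(1)$, and for $y\in Z$,
\[
\|Ee_y\|\leq\sqrt2\lambda+\frac{\|S_f\|+\mu}{\sqrt{|Z|}}+2\delta\leq\sqrt3\lambda,
\]
since $|Z|\geq L/2$. Thus $F_i[Z]\preceq E\circ E\preceq3\lambda^2I$. So $3\lambda^2I-F_i[Q]$ is positive semidefinite, of order at most $a_m$.

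Finally, let $|Q|\leq a_{i-1}$ and $|Q\cap W_i|<|Q|/2$. This occurs for at most $2\lambda$ values of $i$, as $\sum_i|Q\setminus W_i|\leq\lambda|Q|$. Here $(\mu+1)^2I-F_i[Q]$ is positive semidefinite by (\ref{crude}), of order at most $a_m$.

In each case $\gamma_iI-F_i[Q]$ has bounded width, where $\gamma_i=3\lambda^2$ in the first three cases and $\gamma_i=(\mu+1)^2$ in the last. The average of the $\gamma_i$ is at most $4\lambda^2$, and (ii) follows.

(iii) Fix $x\in V$. For all but at most $\lambda(\Delta+1)$ values of $i$, the set $W_i$ contains $x$ and all $y$ with $R_{xy}\neq0$. The remaining values contribute $O(1/m)$ to the row sum. So it suffices to show, for such $i$, that
\begin{equation}\label{rowsum}
\sum_y|R_{xy}|\,\big|1-(H_i)_{xy}^2\big|\leq21\lambda^3+O(\mu^{-1/2}).
\end{equation}
The term $y=x$ is at most $\lambda^3$. There are at most $\Delta$ other non-zero terms. By (\ref{local}) and Theorem \ref{resolvent}, we may replace $(H_i)_{xy}$ in them by $R^\theta_{xy}$, for a single $\theta\in[0,1]^\Fat$, at a total cost of $O(\mu^{-1/2})$.

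If $x$ and $y$ have no common fat neighbor, then $R^\theta_{xy}=R_{xy}=\pm1$ and the term vanishes. If they have $\nu\geq1$ common fat neighbors, then $|R_{xy}|\leq\nu+1\leq2\nu$. So the remaining terms add up to at most
\[
2\sum_{f:\,x\in Q_f}\ \sum_{y\in Z_f}\big(1+(R^\theta_{xy})^2\big),\quad\text{where }Z_f=\{y\in Q_f\setminus\{x\}\mid R_{xy}\neq0\}.
\]
By Corollary \ref{rows}, $|Z_f|\leq2\lambda^2$. Replacing $\theta_f$ by $0$ changes each entry of $R^\theta$ by at most $1$. So, by Proposition \ref{structure} (iii), each inner sum is at most $3|Z_f|+4\lambda^2\leq10\lambda^2$. As $x$ has at most $\lambda$ fat neighbors, (\ref{rowsum}) follows.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)}]
Let $N$ be at least $N_1$ and at least the bound on the width of $F$. Then $B\circ F$ has bounded width by Lemma \ref{width} (ii). For $f\in\Fat$, let $Y_f=J+4\lambda^2I-F[Q_f]$, a matrix indexed by $Q_f$. Let $D$ be the diagonal matrix of the numbers of fat neighbors, and put $t_0=\lceil28\lambda^3\rceil$. Since $B=R+\sum c_fc_f^T$, we have
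\[
A+(t_0-1)I=B\circ F+\sum_f(c_fc_f^T)\circ Y_f+\Big[(t_0-1-\lambda)I-4\lambda^2D+R\circ(J-F)\Big].
\]
The matrix in brackets has bounded degree, and it is diagonally dominant by Proposition \ref{key} (iii). If $|Q_f|\leq L$, then $(c_fc_f^T)\circ Y_f$ has width at most $L$. If $|Q_f|>L$, then it is the sum of $c_fc_f^T$ and a matrix of bounded width supported on $Q_f$. Each vertex lies in at most $\lambda$ sets $Q_f$. Hence, for the integral matrix
\[
M=A+t_0I-\sum_{|Q_f|>L}c_fc_f^T,
\]
the matrix $M-I$ has bounded width. By Lemma \ref{width} (iii), $M$ is $s$-integrable for all $s\geq\sigma$, where $\sigma$ depends only on $\lambda$. The vectors $c_f$ and $e_x$ are integral, so the same holds for $A+tI$ for every integer $t\geq t_0$.
\end{proof}

The last statement of Theorem \ref{main} follows from (i) and (ii), as $\tau$ is non-decreasing and $\tau(\lambda)\geq1$.

\begin{proof}[Proof of Corollary \ref{localglobal}]
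If $B$ is $N$-positive, then $A+t_0I\succeq0$ by the proof above, and $t_0\leq30\lambda^3$. For the second statement, use (\ref{construction}) with an unsigned bipartite $5$-regular graph $H$ of girth greater than $N$. Any $N$ vertices of $H$ induce a forest of maximal degree at most $5$, which has spectral radius at most $4$. So $B$ is $N$-positive. But $H$ has the eigenvalue $-5$, so $G(H)$ has the eigenvalue $-\lambda-\lambda^3/128$.
\end{proof}

We close with a conjecture and a problem.

\begin{conjecture}
There is an absolute constant $c$ such that, for every $\lambda\geq1$, a single $s$ makes $A(G)+\lceil c\lambda^2\rceil I$ $s$-integrable for all graphs $G$ with smallest eigenvalue at least $-\lambda$.
\end{conjecture}

The problem is to decide whether $\tau(\lambda)/\lambda^3$ converges, and if so, to find its limit.

\end{document}
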